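# A short proof of uniqueness and dimension for geodesics of the critical long-range percolation metric

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ding, Fan and Huang proved three theorems about the scaling limit of critical long-range percolation. The distance between two fixed points has no atoms, the geodesic between them is unique, and every geodesic has Euclidean Hausdorff dimension θ. We give short proofs of all three, in every dimension and for every β > 0. The first two follow together from Kolmogorov's zero–one law, Lebesgue's density theorem and the Mecke formula.

## 1. Introduction

Fix $d\ge1$ and $\beta>0$. In critical long-range percolation on $\mathbb Z^d$, nearest neighbours are joined, and other pairs $i,j$ are joined independently with probability about $\beta|i-j|^{-2d}$. Graph distances grow with an exponent $\theta=\theta(d,\beta)\in(0,1)$, as shown by Ding and Sly [5] for $d=1$ and by Bäumler [1] for all $d$. Ding, Fan and Huang [3] constructed the scaling limit, a random pseudometric $D$ on $\mathbb R^d$. They then proved the following [4, Theorems 1.2, 1.4 and 1.5].

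**Theorem.** *Let $d\ge1$ and $\beta>0$, and fix distinct $x,y\in\mathbb R^d$.*

**(a)** *For every $a\ge0$, $\mathbb P(D(x,y)=a)=0$. Equivalently, $\mathbb P(|D(x,y)-a|<\varepsilon)\to0$ as $\varepsilon\downarrow0$.*

**(b)** *Almost surely there is exactly one geodesic from $x$ to $y$.*

**(c)** *Almost surely the range of every geodesic of positive length, between any two points, has Euclidean Hausdorff dimension $\theta$.*

### The previous proof

The only earlier proof I know is that of [4]. It obtains (a) from a multiscale construction on annuli, a generalised Sperner theorem, a comparison with the firework process, and a concentration inequality for dependent variables. It obtains (b) by repeating that argument conditionally for an internal metric. The upper bound in (c) uses renormalisation, a good-cube estimate from [3], and a count of connected sets from [1].

### What is new

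The proof of (a) and (b) given here uses none of this machinery and involves no quantitative probability estimates. It has three steps.

1. By the zero–one law, a stretch of geodesic that needed no edge would be Hölder continuous with exponent $1/\theta>1$, and hence constant. So geodesics use edges at a dense set of times.
2. By the density theorem, $D$-spheres have Lebesgue measure zero.
3. The position of an edge is continuously distributed. By step 2 and the Mecke formula, the best length through an edge equals neither a prescribed number nor the best length avoiding that edge. These two conclusions give (a) and (b).

The upper bound in (c) follows from the same lemmas and one application of the BK inequality. No result of [4] is used. From [3] we take only the construction of $D$ and its defining axioms. The proof in [4] also gives a logarithmic rate in (a). That rate is not part of the theorem, and we do not recover it.

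### Borrowed ideas

Deducing uniqueness from the absence of ties between using and avoiding an edge is the strategy of [4]. Kahn [7] used the Mecke formula in proving uniqueness of geodesics for Kendall's Poisson roads metric [8]. Our lower bound in (c) is the Hölder argument of [4]. Cutting a path at successive exits from boxes is a classical percolation device going back to Hammersley; see [6].

## 2. Setting

Let $\mathcal E$ be a Poisson process of unordered pairs $\{u,v\}\subset\mathbb R^d$, called *edges*, with intensity
$$\mu(du\,dv)=\beta|u-v|^{-2d}\,du\,dv .$$
The measure $\mu$ is σ-finite and invariant under translations and dilations. We write $B(z,r)$ for the open Euclidean ball. Distances between sets are infima.

Let $\delta_n\downarrow0$ and $c_n>0$ be deterministic. An *$n$-route* is a finite succession of straight walks and of jumps across edges longer than $\delta_n$. Its *cost* is $c_n$ times the total Euclidean length of its walks. Let $D_n(p,q)$ be the infimum of the costs of $n$-routes from $p$ to $q$. A route is *simple* if it uses no edge twice. Erasing loops makes any route simple without raising its cost.

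For suitable $\delta_n$ and $c_n$, the limit $D$ has the following properties.

* **(F1)** Almost surely $D_n\to D$ locally uniformly, $D$ is a continuous pseudometric, and any two points are joined by a geodesic.
* **(F2)** For $z\in\mathbb R^d$ and $r>0$, $D(z+r\,\cdot\,,z+r\,\cdot\,)$ has the law of $r^\theta D$.
* **(F3)** For fixed $z$ and $r>0$, almost surely $D(z,B(z,r)^c)>0$.
* **(F4)** The $D$-diameter of $[0,1]^d$ has finite moments of all orders.

Apart from the convergence, these come directly from the axioms in [3, Definition 1.3], which $D$ satisfies by [3, Theorem 1.4]. By [3, Theorems 1.9 and 1.10], suitably normalised route metrics converge in probability to $D$ along a subsequence. A further subsequence gives the almost sure convergence in (F1). Property (F4) is needed only for the lower bound in (c).

We parametrise geodesics by length. Thus a *geodesic* from $x$ to $y$ is a map $\gamma:[0,L]\to\mathbb R^d$ with $\gamma_0=x$, $\gamma_L=y$ and $D(\gamma_s,\gamma_t)=|t-s|$. As in [3], points at $D$-distance zero are identified, so $\gamma$ and $\gamma'$ are the same geodesic if $D(\gamma_t,\gamma'_t)=0$ for all $t$. The *range* of $\gamma$ is $\{p: D(p,\gamma_t)=0\text{ for some }t\}$.

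For $e=\{u,v\}\in\mathcal E$ we have $D(u,v)=0$, and we write $D(p,e)=D(p,u)=D(p,v)$.

The **Mecke formula** [9, Chapter 4] states that, for measurable $h\ge0$,
$$\mathbb E\sum_{e\in\mathcal E}h(e,\mathcal E\setminus\{e\})=\mathbb E\int h(e,\mathcal E)\,\mu(de).\tag{1}$$
Take $h$ to be the indicator of a null set of configurations and iterate. This shows that any almost sure property of $\mathcal E$ almost surely holds for $\mathcal E\setminus F$, simultaneously for all finite $F\subset\mathcal E$. In particular, the route metrics built from $\mathcal E\setminus F$ converge to a pseudometric $D^{-F}\ge D$. We write $D^{-e}$ when $F=\{e\}$. From now on we work on the event that all these limits exist and (F1) holds.

## 3. No atoms and uniqueness

Call an edge $e\in\mathcal E$ *tight for $(p,q)$* if, for some ordering $u,v$ of its endpoints,
$$D^{-e}(p,u)+D^{-e}(v,q)=D(p,q).\tag{2}$$
Since $D^{-e}\ge D$ and $D(u,v)=0$, the inequality "$\ge$" always holds in (2). For the same reason, a tight edge satisfies
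$$D(p,e)+D(e,q)=D(p,q).\tag{3}$$

**Lemma 1.** *If $F\subset\mathcal E$ is finite and $D^{-F}(p,q)>D(p,q)$, then some edge of $F$ is tight for $(p,q)$.*

*Proof.* Take simple $n$-routes from $p$ to $q$ with costs tending to $D(p,q)$. All but finitely many of them use an edge of $F$. So infinitely many use the same $e\in F$ in the same direction, say from $u$ to $v$. The parts before and after this jump do not use $e$. Passing to the limit gives "$\le$" in (2). ∎

**Lemma 2.** *There is $c>0$ such that almost surely, for all $p,q\in\mathbb R^d$,*
$$\sup_{F\subset\mathcal E\text{ finite}}D^{-F}(p,q)\ge c|p-q|^\theta .$$

*Proof.* By (F3) and continuity, there are $\eta,c>0$ such that $D(B(0,\eta),B(0,1)^c)\ge c$ with positive probability. Exhaust the space of pairs by sets $X_1\subset X_2\subset\cdots$ of finite $\mu$-measure, and put $F_k=\mathcal E\cap X_k$. For fixed $z$ and $r$, consider the increasing limit
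$$Y(z,r)=\lim_{k\to\infty}D^{-F_k}\big(B(z,\eta r),B(z,r)^c\big).$$

The $k$-th term is a function of $\mathcal E\setminus X_k$. So $Y(z,r)$ is a tail variable of the independent sequence $(F_{k+1}\setminus F_k)_k$. Since $D^{-F_k}\ge D$, property (F2) gives $Y(z,r)\ge cr^\theta$ with positive probability. By Kolmogorov's zero–one law this holds almost surely, and hence simultaneously for all rational $z$ and $r$.

Given $p\ne q$ and a positive rational $r<|p-q|$, choose a rational $z$ with $p\in B(z,\eta r)$ and $q\notin B(z,r)$. Then $\sup_kD^{-F_k}(p,q)\ge cr^\theta$. Let $r\uparrow|p-q|$. ∎

**Lemma 3.** *Almost surely, whenever $L=D(x,y)>0$, the numbers $D(x,e)$ with $e$ tight for $(x,y)$ are dense in $[0,L]$.*

*Proof.* Take a geodesic $\gamma$ from $x$ to $y$ and a nonempty open interval $I\subset[0,L]$. Let $S$ be $I$ with the countable set $\{D(x,e):e\in\mathcal E\}$ removed.

Suppose that $D^{-F}(\gamma_s,\gamma_t)=t-s$ for all finite $F$ and all $s<t$ in $S$. Lemma 2 then gives
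$$|\gamma_t-\gamma_s|\le\big((t-s)/c\big)^{1/\theta}\qquad\text{for }s<t\text{ in }S.$$
Since $1/\theta>1$ and $S$ is dense in $I$, summing over finer and finer subdivisions shows that $\gamma$ is constant on $S$. This is impossible. So by Lemma 1, some edge $e$, with ordered endpoints $u,v$, is tight for $(\gamma_s,\gamma_t)$ for some $s<t$ in $S$.

Put $\tau=D(x,e)$. By (3) and the triangle inequality, $\tau=s+D(\gamma_s,e)\in[s,t]$ and $D(e,y)=L-\tau$. As $s,t\in S$, we have $s<\tau<t$. By (3), $e$ is therefore tight neither for $(x,\gamma_s)$ nor for $(\gamma_t,y)$. Lemma 1 gives $D^{-e}(x,\gamma_s)=s$ and $D^{-e}(\gamma_t,y)=L-t$. Hence
$$D^{-e}(x,u)+D^{-e}(v,y)\le s+(t-s)+(L-t)=L.$$
So $e$ is tight for $(x,y)$, and $\tau\in I$. ∎

**Lemma 4.** *Almost surely every sphere $\{u:D(x,u)=t\}$ has Lebesgue measure zero.*

*Proof.* Put $\rho(u,r)=D(u,B(u,r)^c)$, and let $G_k(u,r)$ be the event
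$$\sup\{D(p,q):p\in B(u,r),\ |p-q|<r/k\}<\rho(u,r)/2 .$$
By (F2), its probability $g_k$ does not depend on $u$ or $r$. By (F3) and continuity, $g_k\to1$.

Call $u$ *regular* if, for some $k$, the event $G_k(u,1/m)$ holds for infinitely many integers $m$. By Fatou's lemma, a fixed $u$ is regular with probability at least $\sup_k g_k=1$. By Fubini's theorem, almost surely almost every point is regular.

Let $u\ne x$ be a regular point of the sphere. Take $k$ and arbitrarily small $r<|u-x|$ for which $G_k(u,r)$ holds. Then $\rho=\rho(u,r)$ lies in $(0,t]$. Let $p$ be the point at time $\rho/2$ on a geodesic from $u$ to $x$. Then $p\in B(u,r)$ and $D(x,p)=t-\rho/2$, so $D(x,\cdot)<t$ on $B(p,r/k)$.

The sphere thus misses at least a fraction $(2k)^{-d}$ of $B(u,2r)$, for arbitrarily small $r$. So almost no point of the sphere is a density point of it. By Lebesgue's density theorem, the sphere is null. ∎

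**Proof of (a) and (b).** Fix $x\ne y$ and $a\ge0$, and let $L=D(x,y)$. By (F3), $L>0$ almost surely. For each $v$, the points $u$ satisfying
$$D(x,u)+D(v,y)\in\{a,\ D(x,y)\}$$
lie on at most two spheres about $x$. By Lemma 4 and Fubini's theorem, such pairs almost surely form a $\mu$-null set. The Mecke formula (1) therefore shows that, almost surely,
$$D^{-e}(x,u)+D^{-e}(v,y)\notin\{a,\ D^{-e}(x,y)\}$$
for every $e=\{u,v\}\in\mathcal E$ and both orderings of its endpoints. For a tight edge the left side equals $L$. Hence, almost surely,
$$L\ne a\quad\text{and}\quad D^{-e}(x,y)>L\qquad\text{for every $e$ tight for }(x,y).\tag{4}$$
Tight edges exist by Lemma 3, so (a) follows.

Now let $e$ be tight for $(x,y)$, put $\tau=D(x,e)$, and let $\gamma$ be any geodesic from $x$ to $y$. Cut $[0,L]$ into $m$ equal intervals. By (4) and the triangle inequality, one of them, say $[s,t]$, has $D^{-e}(\gamma_s,\gamma_t)>t-s$. Lemma 1 and (3) give $D(\gamma_s,e)\le L/m$. It follows that $|s-\tau|\le L/m$, and so $D(\gamma_\tau,e)\le2L/m$. Letting $m\to\infty$ gives $D(\gamma_\tau,e)=0$.

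Thus any two geodesics $\gamma,\gamma'$ from $x$ to $y$ satisfy $D(\gamma_\tau,\gamma'_\tau)=0$ at all such times $\tau$. These times are dense by Lemma 3, and $t\mapsto D(\gamma_t,\gamma'_t)$ is 2-Lipschitz. So the two geodesics are the same. Existence is part of (F1). ∎

## 4. Dimension

Fix an integer $T\ge1$ and put $\Lambda=[-T,T]^d$. For $\varepsilon=2^{-j}$ and $z\in\mathbb Z^d$, let $Q_z=\varepsilon(z+[0,1]^d)$. We write $\|\cdot\|$ for the sup norm.

### Lower bound

Let $0<\alpha<\theta$. By (F2), (F4) and Markov's inequality, the probability that $Q_z$ has $D$-diameter above $\varepsilon^\alpha$ decays faster than any power of $\varepsilon$. By Borel–Cantelli, almost surely, for all large $j$, every $Q_z\subset\Lambda$ has $D$-diameter at most $\varepsilon^\alpha$. Two points of $\Lambda$ within distance $\varepsilon$ lie in intersecting cubes of this kind. So $D(p,q)\le C|p-q|^\alpha$ on $\Lambda$, for a random finite $C$.

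This holds for every $T$. For any geodesic $\gamma$ of length $L>0$, the function $D(\gamma_0,\cdot)$ is therefore locally $\alpha$-Hölder, and it maps the range of $\gamma$ onto $[0,L]$. Such a map multiplies Hausdorff dimension by at most $1/\alpha$, so the range has dimension at least $\alpha$. Let $\alpha\uparrow\theta$.

### Upper bound

**Lemma 5.** *Almost surely, $D(p,q)=0$ and $p\ne q$ imply $\{p,q\}\in\mathcal E$.*

*Proof.* By Lemmas 2 and 1, some edge $e=\{u,v\}$ is tight for $(p,q)$. So $D^{-e}(p,u)=D^{-e}(v,q)=0$. By (F3), a fixed point is almost surely at positive $D$-distance from every other point. By (1), almost surely each endpoint of each edge $e$ is therefore at positive $D^{-e}$-distance from every other point. Hence $p=u$ and $q=v$. ∎

We use the **BK inequality** for Poisson processes [2]. If $\mathcal A_1,\dots,\mathcal A_k$ are measurable families of finite edge sets, then
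$$\mathbb P(\mathcal E\text{ contains pairwise disjoint members of }\mathcal A_1,\dots,\mathcal A_k)\le\prod_{i=1}^k\mathbb P(\mathcal E\text{ contains a member of }\mathcal A_i).$$
We need it only for edges longer than $\delta_n$ in a bounded region. These form a marked Poisson process of finite intensity.

**Step 1: leaving a box cheaply is unlikely.** Write $\mu(A\leftrightarrow A')$ for the measure of the pairs joining $A$ to $A'$. Since $\mu(Q_0\leftrightarrow Q_z)=O(\|z\|^{-2d})$, we can fix an integer $R\ge2$, independent of $\varepsilon$, with
$$\sum_{\|z\|\ge R}\mu(Q_0\leftrightarrow Q_z)<\tfrac12.\tag{5}$$
Let $U_z=\varepsilon(z+(1-R,R)^d)$. This open box is the complement of the union of the cubes $Q_{z'}$ with $\|z'-z\|\ge R$.

Let $\sigma>0$. For $\|z'-z\|\ge R$, an *exit from $z$ to $z'$* is an $n$-route from $Q_z$ to $Q_{z'}$ that costs less than $\sigma\varepsilon^\theta$ and stays in $U_z$ until its last point. Let $\varphi_n(z'-z)$ be the probability that such an exit exists.

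If $\|z'-z\|>R$, an exit must end with a jump from $U_z$ to $Q_{z'}$. So $\varphi_n\le b$, where $b(z)=1$ for $\|z\|=R$ and $b(z)=\mu(U_0\leftrightarrow Q_z)$ for $\|z\|>R$. The function $b$ is summable and does not depend on $\varepsilon$. By (F1) and Fatou's lemma,
$$\limsup_{n\to\infty}\sum_{\|z\|\ge R}\varphi_n(z)\le\sum_{\|z\|\ge R}\min\big\{b(z),\ \mathbb P\big(D(Q_0,Q_z)\le\sigma\varepsilon^\theta\big)\big\}.\tag{6}$$

By (F2), the right side does not depend on $\varepsilon$. As $\sigma\downarrow0$, the probability in it decreases to $\mathbb P(D(Q_0,Q_z)=0)$. By compactness and Lemma 5, this is at most $\mu(Q_0\leftrightarrow Q_z)$. By (5) and dominated convergence, we can fix $\sigma$ so that the right side of (6) is less than $1/2$.

**Step 2: covering cheap routes.** Put $k=(d+1)j$. Let $H_{j,n}$ be the event that there are $z_0,\dots,z_k$ with $Q_{z_0}\subset\Lambda$, and exits from $z_{i-1}$ to $z_i$ for $1\le i\le k$, using pairwise disjoint sets of edges. By the BK inequality and Step 1, for each $j$ and all large $n$,
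$$\mathbb P(H_{j,n})\le(2T2^j)^d\,2^{-k}=(2T)^d\,2^{-j}.$$
By Fatou's lemma, the same bound holds for the event that $H_{j,n}$ occurs for all large $n$. By Borel–Cantelli, almost surely, for every large $j$, the event $H_{j,n}$ fails for infinitely many $n$. Fix such a $j$.

Consider a simple $n$-route that starts in $Q_{z_0}\subset\Lambda$ and costs less than $\sigma\varepsilon^\theta$. Cut it where it first leaves $U_{z_0}$, landing in some $Q_{z_1}$. Cut it again where it next leaves $U_{z_1}$, and so on. The completed pieces are exits with disjoint edge sets. So if $H_{j,n}$ fails, the route is covered by at most $k$ boxes $U_z$.

**Step 3: covering geodesics.** Let $\gamma$ be a geodesic of length less than $\sigma\varepsilon^\theta$. Let $p_1,\dots,p_N\in\Lambda$ be points of its range, listed in order along $\gamma$. Assume that none is an endpoint of an edge, and that they are at mutual sup-distance at least $(2R+1)\varepsilon$. We claim that $N\le k$.

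Concatenate nearly optimal $n$-routes from $p_i$ to $p_{i+1}$. As $n\to\infty$, the total cost tends to
$$\sum_iD(p_i,p_{i+1})=D(p_1,p_N)<\sigma\varepsilon^\theta .$$
Erase loops to obtain a simple route $\pi_n$. Its cost is at least $D_n(p_1,p_N)$, so the total erased cost tends to zero. Thus $D_n(p_i,\pi_n)\to0$ for each $i$.

Only finitely many edges longer than $\varepsilon$ have an endpoint in $B(p_i,\varepsilon)$. So there is a compact set $K\not\ni p_i$, independent of $n$, that contains the first point outside this ball of any route from $p_i$. By (F1) and Lemma 5, $D_n(p_i,K)\to D(p_i,K)>0$. Hence $\pi_n$ meets every $B(p_i,\varepsilon)$ for large $n$.

Choose a large $n$ for which $H_{j,n}$ fails. Then $k$ boxes $U_z$ cover $\pi_n$. Each has side $(2R-1)\varepsilon$, so it meets at most one of the balls $B(p_i,\varepsilon)$. This proves the claim.

Finally, cut an arbitrary geodesic into $O(2^{j\theta})$ pieces of length less than $\sigma2^{-j\theta}$, and apply the claim to a maximal separated set in each piece. Apart from the countably many endpoints of edges, the part of the range in $\Lambda$ is covered by $O(j2^{j\theta})$ cubes of side $O(2^{-j})$, for every large $j$. Its Hausdorff dimension is therefore at most $\theta$. The exceptional null event does not depend on the geodesic, so letting $T\to\infty$ proves (c). ∎
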